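\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\jx}{\langle x\rangle}

\begin{document}
\title{Do the Auger states of an atom survive a small electric field?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the autoionizing states of an atom are unstable under a small constant electric field. For any number of electrons and any nuclear charge, a dilated Stark eigenfunction with energy near an Auger resonance is exponentially small near the atom. Hence the eigenprojections do not converge at zero field, as they do for bound states. For two electron ions we also locate poles. If the charge is large and avoids a small exceptional set, an unbounded number of Stark resonances come within any given fraction of the width of the Auger resonance.
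\end{abstract}

\tableofcontents

\section{Introduction}

A doubly excited atom can usually decay by emitting an electron. The energy and lifetime of such an Auger state are encoded in a resonance, and one would like to know what a weak electric field does to it.

For bound states the answer is classical. They become resonances which return to the original eigenvalue, together with their eigenprojections, as the field is turned off \cite{GG,He,HS}. Herbst and Mavi \cite{HM} raise as an open question whether the Auger states of helium are stable in the same way. In one dimension resonances are not stable. This was discovered by Herbst and Rama \cite{HR} in a Friedrichs model. It was then shown for two delta functions \cite{HM}, for finite rank perturbations \cite{JY}, and for compactly supported potentials \cite{FH}. In these models the poles near the continuum withdraw to the real axis, apart from isolated exceptions. Herbst and Rama conjectured that atoms are unstable too. The proofs in all these papers use the Airy function formula for the one dimensional Green's function, and we know of no result for an atom.

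We consider $N\ge2$ electrons and a fixed nucleus of charge $Z=1/g$. In suitable units the Hamiltonian of $n$ electrons is
\[
H_n=\sum_{j=1}^n\Big(-\Delta_j-\frac1{|x_j|}\Big)+\sum_{i<j}\frac g{|x_i-x_j|}
\quad\text{in }\ \textstyle\bigwedge^nL^2(\R^3;\C^2).
\]
Write $H=H_N=-\Delta+V$. Put $\Sigma_n=\inf\sigma(H_n)$ and $\Sigma_0=0$, so that $\Sigma=\Sigma_{N-2}$ is the threshold for double ionization. Let $\mathbf e$ be a unit vector and $T=\sum_j\mathbf e\cdot x_j$. For $0<\theta<\pi/3$ and $f>0$ define
\[
H(\theta)=-e^{-2i\theta}\Delta+e^{-i\theta}V,\qquad H_f(\theta)=H(\theta)+e^{i\theta}fT,
\]
the latter on $\mathcal D=W^{2,2}\cap D(T)$. The resonances of the atom are the non-real discrete eigenvalues of $H(\theta)$ \cite{BC,S}. The resonances in the field are the eigenvalues of $H_f(\theta)$, which do not depend on $\theta$ \cite{HS}.

\begin{theorem}\label{states}
Let $N\ge2$, $Z>0$ and $0<\theta<\pi/3$. Suppose $z_0$ is a discrete eigenvalue of $H(\theta)$ with
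\begin{equation}\label{hyp}
0<-\Im z_0<(\Sigma-\Re z_0)\tan\theta .
\end{equation}
For every $R$ there is a $c>0$ such that if $0<f<c$, $|z-z_0|<c$ and $H_f(\theta)\psi=z\psi$, then
\[
\|1_{\{|x|\le R\}}\psi\|\le e^{-c/f}\|\psi\| .
\]
\end{theorem}

Condition (\ref{hyp}) says that the resonance lies below the double ionization threshold and is not too wide. Nothing is assumed about its multiplicity, the number of open channels, or the size of the repulsion. The theorem gives a negative answer to the question of \cite{HM}, in the following sense.

\begin{corollary}\label{proj}
Let $P$ be the Riesz projection of $H(\theta)$ at $z_0$. Suppose $f_n\downarrow0$, and let $P_n$ be Riesz projections of $H_{f_n}(\theta)$, of the same rank as $P$, belonging to eigenvalues which tend to $z_0$. Then $P_n$ does not converge to $P$, even weakly.
\end{corollary}

Theorem \ref{states} does not say where the poles go. We can address this for $N=2$, where the thresholds are $-1/(4n^2)$ and $\Sigma=0$. Let $\mathcal N_{g,f}(w,\delta)$ be the number of eigenvalues of $H_f(\pi/4)$ in the disk $|z-w|\le\delta|\Im w|$, counted with multiplicity.

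\begin{theorem}\label{poles}
Let $N=2$, let $I\subset(-1/4,0)$ be a compact interval, and let $0<\delta<1\le M$. There is a $\Gamma_0>0$ such that for every sufficiently small $g_1>0$ one can find $c>0$ with the following property. For each $f\in(0,c)$ and all $g\in[0,g_1]$ outside a set $F_f$ of measure at most $g_1^M$,
\[
\mathcal N_{g,f}(w,\delta)\ge c/f\quad\text{whenever }\ \Re w\in I,\quad g_1^M\le-\Im w\le\Gamma_0 .
\]
\end{theorem}

So the poles of an ion do not withdraw to the real axis. They spread over the region which contains the Auger resonances. At $g=0$ a doubly excited level $-\frac14(n^{-2}+n'^{-2})$, $n,n'\ge2$, is a discrete eigenvalue of $H(\pi/4)$ unless it is a threshold. For small $g$ it splits into branches $z(g)$, whose imaginary parts are given to second order by Fermi's golden rule \cite{S}.

\begin{corollary}\label{auger}
Let $z(g)$ be such a branch which is not real for small $g>0$, and let $0<\delta<1$. Then
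\[
\limsup_{f\downarrow0}\ f\,\mathcal N_{g,f}(z(g),\delta)>0
\]
for all $Z=1/g\ge Z_1$ outside a set whose measure is $O(Z_1^{-M})$, for every $M$, as $Z_1\to\infty$.
\end{corollary}

Two questions about poles remain open. Corollary \ref{auger} does not apply to a prescribed charge such as $Z=2$, although Theorem \ref{states} does. Also, for a fixed charge we do not prove that \emph{every} neighborhood of $z(g)$ contains unboundedly many poles.

As in \cite{HM}, none of this affects measured lifetimes. Indeed $H+fT\to H$ in the strong resolvent sense, so the evolutions converge on bounded time intervals.

The paper is arranged as follows. In Section \ref{deform} we continue eigenfunctions to complex contours, of the kind introduced by Hunziker \cite{Hu}, and show that only one electron can be far away. Section \ref{leave} proves Theorem \ref{states}. The main point is that bending the contour toward the real axis on the uphill side of the atom cannot increase the exponential size of an eigenfunction. This comes from H\"ormander's commutator argument, familiar from the theory of pseudospectra \cite{DSZ}. Section \ref{count} proves Theorem \ref{poles} by carrying resonances of hydrogen from $g=0$ to $g>0$. The use of subharmonicity in a parameter to pass from a solvable example to most members of a family goes back to Christiansen \cite{C}. Some operator theory and the analysis of hydrogen are left to the appendices.

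A classical picture suggests where the new poles lie. An electron sent uphill with energy $k^2$ is back after a time $2k/f$. At depth $\Gamma$ below the real axis its wave grows by $e^{2k\Gamma/f}$ during the trip. If its angular momentum about $\mathbf e$ is $m=\mu/f$, being scattered uphill again costs a factor of roughly $\mu^m$. The two factors balance when
\begin{equation}\label{depth}
\Gamma=\frac{\mu}{2k}\log\frac1\mu .
\end{equation}
Varying $\mu$ gives every small depth. This parameter is absent in one dimension.

\section{Deformation of resonance eigenfunctions}\label{deform}

We write $p=-i\nabla$, $X=fx$, $t=\mathbf e\cdot X$ and
\[
\ell(z)=\Im(e^{-i\theta}z).
\]
Thus (\ref{hyp}) says that $\Im z_0<0$ and $\ell(z_0-\Sigma)>0$. Inner products are linear in the second entry, and squares of complex vectors are bilinear. In any dimension, $\chi_0$ is a smooth radial cutoff which equals $1$ on the unit ball and is supported in the ball of radius $2$. We use the semiclassical calculus in $(X,p)$, with small parameter $f$, and semiclassical measures \cite[Chapters 4, 5]{Z}. Variables not under consideration are treated as a Hilbert space of values.

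\subsection{Contours}

Let $\mathcal K$ be the convex set of matrices $e^{i\theta}(1-S)+S$, where $S$ is a real symmetric $3\times3$ matrix with $0\le S\le1$. Let $\mathcal K_\epsilon$ be its open $\epsilon$-neighborhood, and put $\theta'=\frac13\min(\theta,\pi-3\theta)$. By diagonalizing $S$ we see that $\epsilon\in(0,1)$ can be fixed so that, for $J\in\mathcal K_\epsilon$ and real unit vectors $\xi$, the numbers $(J\xi)^2$ and $(J^{-T}\xi)^2$ are bounded away from $0$ and $\infty$, and
\begin{equation}\label{sector}
\arg(J\xi)^2,\ \ -\arg(J^{-T}\xi)^2\ \in\ [-\theta',2\theta+\theta'].
\end{equation}

Put $\Phi_0(X)=e^{i\theta}X$. A \emph{contour} is a smooth map $\Phi:\R^3\to\C^3$ such that $\Phi(0)=0$, the difference $\Phi-\Phi_0$ is bounded with all its derivatives, and $J=D\Phi$ takes values in a compact subset of $\mathcal K_\epsilon$. Contours form a convex set. We call $\Phi$ \emph{straight} if $\Phi=\Phi_0$ near $0$, and we put $\omega_\Phi=\sup\ell(\mathbf e\cdot\Phi)$.

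The substitution $x_j\to f^{-1}\Phi(fx_j)$ turns $H+fT$ into
\[
H_\Phi=\sum_jB_j+V_\Phi,\qquad B=(J(X)^{-T}p)^2+\mathbf e\cdot\Phi(X).
\]
In particular $H_{\Phi_0}=H_f(\theta)$. By convexity, $\Phi(X)-\Phi(Y)=J'(X-Y)$ for some $J'\in\mathcal K_\epsilon$. So each deformed Coulomb kernel is bounded by $C|x-y|^{-1}$, and $\ell$ is negative on its values. By Hardy's inequality $\|V_\Phi v\|\le C\|\nabla v\|$. From (\ref{sector}) we also have, for small $f$,
\begin{equation}\label{diss}
\ell\langle v,Bv\rangle\le-c_0\|\nabla v\|^2+(\omega_\Phi+O(f))\|v\|^2,
\end{equation}
with $c_0>0$ independent of $\Phi$. The next lemma is proved in Appendix \ref{appA}. It allows complex $g$.

\begin{lemma}\label{cont}
Let $H_f(\theta)\psi=z\psi$. To each contour one can assign $\psi_\Phi\in\mathcal D$, holomorphically on finite dimensional affine families, so that $H_\Phi\psi_\Phi=z\psi_\Phi$ and the following hold.
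\begin{enumerate}
\item[(i)] If $Y=e^{-i\theta}\Phi$ is real, then $\psi_\Phi$ is obtained from $\psi$ by the substitution $x_j\to f^{-1}Y(fx_j)$.
\item[(ii)] $\frac d{d\sigma}\psi_{\Phi+\sigma w}\big|_{\sigma=0}=f^{-1}\sum_j(J^{-1}w)(X_j)\cdot\nabla_j\psi_\Phi$. In particular, if $\Phi=\Phi'$ on an open set $U$, then $\psi_\Phi=\psi_{\Phi'}$ wherever all the $X_j$ lie in $U$.
\item[(iii)] $\|\psi_\Phi\|_{W^{2,2}}\le C_\Phi\|\psi_\Phi\|$, uniformly for $f\le1$ and bounded $z$ and $g$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lip}
For bounded $z$ and $g$ there is a $C_1$ with the following property. If $\omega_\Phi,\omega_{\Phi'}\le1$ and $a\in\{0,1\}$, then for small $f$
\[
\|e^{-a\jx}\psi_{\Phi'}\|\le e^{C_1\|\Phi-\Phi'\|_\infty/f}\,\|e^{-a\jx}\psi_\Phi\| .
\]
\end{lemma}

\begin{proof}
Pair the eigenvalue equation with $e^{-2a\jx}\psi_\Phi$ and apply $\ell$. By (\ref{diss}) and Hardy's inequality,
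$\|e^{-a\jx}\nabla\psi_\Phi\|\le C\|e^{-a\jx}\psi_\Phi\|$,
where $C$ does not depend on the contour once $f$ is small. Now integrate Lemma \ref{cont}(ii) along the segment from $\Phi$ to $\Phi'$.
\end{proof}

\subsection{Reduction to one electron}

We recall the Balslev--Combes theorem \cite{BC,S}, which applies on each permutation symmetry subspace. The spectrum of $H_n(\theta)$ consists of the eigenvalues of $H_n$ below $\Sigma_{n-1}$ and a subset of $\Sigma_{n-1}+\{re^{-i\phi}:r\ge0,\ 0\le\phi\le2\theta\}$. The former are semisimple, and their eigenfunctions decay exponentially \cite{CT}.

Fix $d>0$ and let $z$ vary in a bounded set on which $\ell(z-\Sigma)\ge4d$. Let $E_1,\dots,E_K$ be the finitely many eigenvalues of $H_{N-1}$ with $\ell(E_n-\Sigma)\ge d$. Let $P_1,\dots,P_K$ be the corresponding Riesz projections of $H_{N-1}(\theta)$, acting on electrons $2,\dots,N$.

\begin{lemma}\label{red}
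Let $\Phi$ be straight with $N\omega_\Phi\le d$, and let $u\in\mathcal D$ satisfy $H_\Phi u=zu$ and $\|u\|=1$.
\begin{enumerate}
\item[(a)] For $\eta>0$ and $i\ne j$ we have $\|1_{\{|X_i|\ge\eta,\,|X_j|\ge\eta\}}u\|=O(f)$.
\item[(b)] Let $\chi\in C_b^\infty(\R^3)$ vanish near $0$. For small fixed $\eta$ put
$u_n=P_n\,\chi(X_1)\prod_{j\ge2}\chi_0(X_j/\eta)\,u$. Then
\[
\chi(X_1)u=\sum_nu_n+O(f),\qquad(B_1+E_n-z)u_n=O(f).
\]
\end{enumerate}
If $N=2$, this holds uniformly for complex $g$ in a disk $|g|\le g_0$, where $g_0\in(0,1)$ depends only on $d$ and $\theta$.
\end{lemma}

\begin{proof}
Let $A$ be $H_n(\theta)$ or its restriction to a spectral subspace, and suppose $\ell\le\ell(\Sigma)+d$ on $\sigma(A)$. Then $\mathcal L=-ie^{-i\theta}A-\ell(\Sigma)-2d$ generates an exponentially decaying analytic semigroup, and $\Re\langle v,\mathcal Lv\rangle\le C\|v\|^2$. The bounded operator
$G=1+2C\int_0^\infty e^{s\mathcal L^*}e^{s\mathcal L}ds$
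satisfies $\Re\langle Gv,\mathcal Lv\rangle\le0$.

Let $S$ be the set of the other $N-n$ electrons, and let $B_S$ be the sum of their operators $B_j$ and their mutual repulsions. Since $G$ acts in different variables, (\ref{diss}) applied to $G^{1/2}v$ gives
\[
\ell\langle Gv,(A+B_S-z)v\rangle\le(-d+O(f))\langle Gv,v\rangle .
\]
Hence, for small $f$,
\begin{equation}\label{tensor}
\|v\|\le C\|(A+B_S-z)v\|.
\end{equation}
If $N=2$ the coupling $g$ enters only for $S=\{1,2\}$. Then $A=0$, and for small complex $g$ the repulsion is absorbed by (\ref{diss}) and Hardy's inequality.

(a) We may take $\eta$ small. For every configuration there is a $\delta=8^{-k}\eta$, with $1\le k\le N+1$, such that no $|X_j|$ lies in $(\delta,8\delta)$. So it suffices to estimate
\[
v=\prod_{j\notin S}\chi_0(X_j/\delta)\prod_{j\in S}\big(1-\chi_0(X_j/4\delta)\big)\,u,\qquad|S|\ge2 .
\]
Take $A=H_{N-|S|}(\theta)$. The commutator of $H_\Phi$ with the cutoff contributes $O(f)$. So do the Coulomb terms not contained in $A+B_S$. The field acting on the electrons outside $S$ is at most $2N\delta$. Thus (\ref{tensor}) gives $\|v\|\le C\delta\|v\|+O(f)$.

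(b) Let $v=\chi(X_1)\prod_{j\ge2}\chi_0(X_j/\eta)u$. By (a), $v=\chi(X_1)u+O(f)$. As above,
\[
(H_{N-1}(\theta)+B_1-z)v=-Wv+O(f),\qquad W=e^{i\theta}\sum_{j\ge2}t_j1_{\{|X_j|\le2\eta\}}.
\]
Here $\|W\|\le2N\eta$, and $\|WP_n\|=O(f)$ by exponential decay. Let $Q=1-\sum P_n$. On the range of $Q$, (\ref{tensor}) gives $\|Qv\|\le C\eta\|Qv\|+O(f)$. So $Qv$ and $Wv$ are $O(f)$, and it remains to apply $P_n$ to the equation.
\end{proof}

\section{The eigenfunctions leave the atom, proof of Theorem \ref{states}}\label{leave}

Suppose the theorem is false. Then along some sequence $f\to0$ we have $H_f(\theta)\psi=z\psi$ with
\begin{equation}\label{contra}
z\to z_0,\qquad\|\psi\|=1,\qquad\|1_{\{|x|\le R\}}\psi\|\ge e^{-o(1)/f}.
\end{equation}
All limits in this section are taken along this sequence. We compare two kinds of contours.

The first kind is bent on the uphill side only. Fix $t_*$ with $t_*\cos(3\theta/2)\ge|z|+|\Sigma_{N-1}|+1$. A \emph{profile} is a smooth function $b$ with $0\le b'\le1$ which vanishes in a neighborhood of $(-\infty,0]$, is convex on $(-\infty,t_*+2]$, and is constant for large $t$. Put
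\[
\Phi^b(X)=e^{i\theta}X+(1-e^{i\theta})b(t)\,\mathbf e .
\]

\begin{proposition}\label{up}
For every profile, $\|\psi_{\Phi^b}\|\le e^{o(1)/f}$.
\end{proposition}

The second kind is rotation invariant. Fix a smooth radial function $0\le\chi_1\le1$ which equals $1$ for $|X|\le1$, vanishes for $|X|\ge\Lambda$, and satisfies $|X||\nabla\chi_1|\le\epsilon/10$. This is possible for large $\Lambda$. For $0<\kappa<1/\Lambda$ and $\tau>0$ put
\[
w_\tau(X)=(1-\kappa)\big(\chi_1(X/\tau)-\chi_1(X/\kappa\tau)\big)X,\qquad
\Psi_\tau=\Phi_0+(1-e^{i\theta})w_\tau .
\]
This is a straight contour with $\omega_{\Psi_\tau}\le\Lambda\tau$.

\begin{proposition}\label{grow}
There are $\kappa,c_1>0$ such that, for each small $\tau$, we have $\|\psi_{\Psi_\tau}\|\ge e^{c_1\tau/f}$ for small $f$.
\end{proposition}

We fix this $\kappa$. Let $\Pi_n$ be the projection onto total orbital angular momentum greater than $n$, and let $\Omega=\{|X_j|\le2\Lambda\tau\text{ for all }j\}$.

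\begin{proposition}\label{band}
Given $\nu>0$, for each sufficiently small $\tau$ we have $\|\Pi_{\nu\tau/f}1_\Omega\psi_{\Psi_\tau}\|\le1$ for small $f$.
\end{proposition}

Thus the wave is not large uphill, is large in some direction, and cannot depend much on the direction. We first show that these statements are incompatible, and then prove them.

\begin{proof}[Proof of Theorem \ref{states}]
Fix $0<\beta<\kappa/\Lambda$ with $3C_1\Lambda\beta\le c_1/4$, and put $\vartheta=\beta/4\Lambda$. By the Remez inequality there is a $C_2>1$ such that every trigonometric polynomial $F$ of degree at most $n$ satisfies
\begin{equation}\label{remez}
\max_s\|F(s)\|\le C_2^{\,n}\max_{|s|\le\vartheta}\|F(s)\| .
\end{equation}
By duality $F$ may take values in a Hilbert space. Choose $\nu$ with $\nu\log C_2\le c_1/4$. Then fix $\tau$ so small that Lemma \ref{red} and the last two propositions apply to $\Psi_\tau$.

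We have $\psi_{\Psi_\tau}=\psi$ unless some electron lies in the shell $\kappa\tau\le|X|\le\Lambda\tau$. By Proposition \ref{grow} almost all the mass is therefore on such configurations. Using antisymmetry and passing to a subsequence, we find $r\in[\kappa\tau,\Lambda\tau]$ such that a fixed fraction of the mass has $\big||X_1|-r\big|<\beta\tau/2$. By Lemma \ref{red}(a), for every small $\eta$ the function
\[
\varphi=1_{\{||X_1|-r|<\beta\tau/2\}}\prod_{j\ge2}1_{\{|X_j|<\eta\}}\ \psi_{\Psi_\tau}
\]
satisfies $\|\varphi\|\ge c\,e^{c_1\tau/f}$.

Since $0\le\mathbf e\cdot w_\tau(r\mathbf e)\le(1-\kappa)r$, there is a profile with $\Phi^b(r\mathbf e)=\Psi_\tau(r\mathbf e)$. Then $|\Psi_\tau-\Phi^b|\le3|X-r\mathbf e|$. It follows that
\[
\Phi^*=\Phi^b+\chi_1\Big(\frac{X-r\mathbf e}{\beta\tau}\Big)(\Psi_\tau-\Phi^b)
\]
is a contour with $\|\Phi^*-\Phi^b\|_\infty\le3\Lambda\beta\tau$. It agrees with $\Psi_\tau$ for $|X-r\mathbf e|<\beta\tau$, and also for $|X|<\eta$ if $\eta$ is small. Let $\mathcal C_\vartheta$ be the indicator function of the set where the angle between $X_1$ and $\mathbf e$ is less than $\vartheta$. Lemma \ref{cont}(ii), Lemma \ref{lip} and Proposition \ref{up} give
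\[
\|\mathcal C_{2\vartheta}\varphi\|\le\|\psi_{\Phi^*}\|\le e^{(c_1\tau/4+o(1))/f}.
\]

Put $n=\nu\tau/f$ and $\varphi'=(1-\Pi_n)\varphi$. The cutoff defining $\varphi$ is rotation invariant, so $\|\varphi-\varphi'\|\le1$ by Proposition \ref{band}. Let $U(s)$ rotate all the electrons through the angle $s$ about any one axis. Then $\mathcal C_\vartheta U(s)\varphi'$ is a trigonometric polynomial of degree at most $n$. For $|s|\le\vartheta$ its norm is at most $\|\mathcal C_{2\vartheta}\varphi'\|$. Finitely many rotated cones cover $\R^3$, so (\ref{remez}) yields
$\|\varphi\|\le e^{(c_1\tau/2+o(1))/f}$.
This contradicts the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{proj}]
If $P_n\to P$ weakly, then $P_n$ is bounded and $PP_nP\to P$. So for large $n$ it maps the range of $P$ onto its own range. Hence $H_{f_n}(\theta)$ has eigenvectors $P_n\varphi_n$, with $\varphi_n$ unit vectors in the range of $P$. A subsequence of these has a non-zero weak limit, contrary to Theorem \ref{states}.
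\end{proof}

\subsection{Proof of Proposition \ref{up}}

Consider the contours $\Phi^{sb}$, $0\le s<1$. They are straight and have $\omega=0$. With $p^\parallel=\mathbf e\cdot p$,
\[
B=B'-e^{-2i\theta}\Delta^\perp,\qquad B'=(\gamma'(t)^{-1}p^\parallel)^2+\gamma(t),\qquad\gamma=e^{i\theta}(t-sb)+sb .
\]
Let $u$ be $\psi_{\Phi^{sb}}$ normalized. Lemma \ref{cont}(ii), antisymmetry and an integration by parts give
\begin{equation}\label{deriv}
f\frac d{ds}\log\|\psi_{\Phi^{sb}}\|=N\Re\langle u,a(t_1)p_1^\parallel u\rangle+O(f),
\end{equation}
where
\[
a=-\Im\frac{(1-e^{i\theta})b}{\gamma'}=\frac{b\sin\theta}{|\gamma'|^2}\ge0 .
\]
The expression (\ref{deriv}) is bounded uniformly in $s$. By Fatou's lemma it suffices to show that its $\limsup$ is at most $0$ for each fixed $s$.

We have $\Re(e^{i\theta/2}\gamma)\ge t\cos(3\theta/2)$ for $t\ge0$. Together with (\ref{sector}) this shows that, for small $f$,
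\begin{equation}\label{far}
\Re\, e^{i\theta/2}\langle v,(B+E_n-z)v\rangle\ge\tfrac12\|v\|^2\quad\text{if }\operatorname{supp}v\subset\{t\ge t_*\}.
\end{equation}
By Lemma \ref{red}(b), $u$ is $O(f)$ in $\{t_1\ge t_*+1\}$. So in (\ref{deriv}) we may replace $u$ by $\chi(t_1)u$, for a suitable $\chi\in C_0^\infty((0,t_*+2))$. Let $u_n$ be the corresponding functions of Lemma \ref{red}(b).

Let $\phi\in C_0^\infty((0,\infty))$ and $v=\phi(p_1^\parallel)u_n$. Then $(B_1+E_n-z)v=O(f)$. The transverse part of $B$ is normal and commutes with $B'$ and its formal adjoint. Therefore
\[
\langle v,[B'^*,B']v\rangle=\|(B_1+E_n-z)v\|^2-\|(B_1+E_n-z)^*v\|^2\le O(f^2).
\]
The principal symbol of $B'$ is $q=\xi^2/\gamma'^2+\gamma$. That of $f^{-1}[B'^*,B']$ is
\[
2\Im(\overline{q_\xi}\,q_t)=\frac{4\xi}{|\gamma'|^4}\Big(\Im\gamma'^3-2\xi^2\,\frac d{dt}\arg\gamma'\Big).
\]
Now $0<\arg\gamma'\le\theta<\pi/3$. Moreover $\arg\gamma'$ is non-increasing on the support of $\chi$, because $b$ is convex there. So this symbol is positive for $\xi>0$. It follows that every semiclassical measure of $u_n$ in the variables $(t_1,\xi)$ is supported in $\{\xi\le0\}$. The same is then true of $\chi(t_1)u$. Since $a\ge0$ and $u$ is bounded in $W^{2,2}$, every limit point of (\ref{deriv}) is at most $0$. \qed

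\subsection{Proof of Proposition \ref{grow}}

Let $\Psi'=\Phi_0+(1-e^{i\theta})\chi_1(X/\tau)X$. This contour is the identity for $|X|\le\tau$. So in the ball $|x|\le\tau/f$ the function $\psi_{\Psi'}$ solves the undilated equation $(H+fT-z)\psi_{\Psi'}=0$, and there $|fT|\le N\tau$.

Since $H$ is self-adjoint and $z_0$ is not real, there is an $\alpha\in(0,1)$ for which $e^{-\alpha\jx}(H-z)e^{\alpha\jx}$ has a uniformly bounded inverse. Apply this to $e^{-\alpha\jx}\chi_0(2fx/\tau)\psi_{\Psi'}$. For small $\tau$ the term $fT$ can be absorbed. The commutator with the cutoff is supported in $|x|\ge\tau/2f$. We obtain
\[
\|e^{-\jx}\psi_{\Psi'}\|\le Ce^{-\alpha\tau/2f}\|\psi_{\Psi'}\| .
\]
Now $\|\Psi'-\Psi_\tau\|_\infty\le2\Lambda\kappa\tau$, and $\psi_{\Psi_\tau}=\psi$ for $|x|\le R$ when $f$ is small. Using (\ref{contra}), and Lemma \ref{lip} twice, we find
\[
e^{-o(1)/f}\le\|e^{-\jx}\psi_{\Psi_\tau}\|\le Ce^{(4C_1\Lambda\kappa-\alpha/2)\tau/f}\|\psi_{\Psi_\tau}\| .
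\]
Take $4C_1\Lambda\kappa<\alpha/4$ and $c_1=\alpha/4$. \qed

\subsection{Proof of Proposition \ref{band}}

We first work on the contour $\Phi_0$. The operator $H(\theta)+P-z_0$ is invertible. It remains so if we replace $P$ by $P'=1_{\{|x|\le R'\}}P1_{\{|x|\le R'\}}$ with $R'$ large. Then $G=(H(\theta)+P'-z)^{-1}$ is uniformly bounded, and so is $e^{-\alpha\jx}Ge^{\alpha\jx}$ for some $\alpha>0$. Both $G$ and $P'$ commute with rotations. The range of $P'$ has finite dimension, so it contains only angular momenta up to some $l_0$.

Let $A\ge4N\Lambda$, $v=\chi_0(fx/A\tau)\psi$ and $W=e^{i\theta}fT\,1_{\{|fx|\le2A\tau\}}$. Then $(H(\theta)+W-z)v=v'$, where $v'$ is bounded and supported in $|x|\ge A\tau/f$. If $A\tau$ is small,
\[
v=\sum_{j\ge0}(-GW)^jGP'v+\sum_{j\ge0}(-GW)^jGv' .
\]
The operator $W$ is a component of a vector operator, so it raises the angular momentum by at most one. On $\Omega$ the second sum is $O(e^{-\alpha A\tau/2f})$, by the weighted bound. Hence, with $n=\nu\tau/f$,
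\begin{equation}\label{band0}
\|\Pi_n1_\Omega\psi\|\le C(CA\tau)^{n-l_0}+Ce^{-\alpha A\tau/2f}\le e^{-\alpha A\tau/3f},
\end{equation}
provided $\tau$ is small in terms of $A$ and $\nu$, and $f$ is small.

Now let $\Phi_\sigma=e^{i\theta}(X+\sigma w_\tau)$ and $F(\sigma)=\Pi_n1_\Omega\psi_{\Phi_\sigma}$. The function $F$ is holomorphic in a bounded convex neighborhood of the segment $[0,e^{-i\theta}-1]$ which does not depend on $\tau$. There $\|F\|\le e^{C\tau/f}$, by Lemma \ref{lip}. For $\sigma$ in a fixed small real interval, the substitution in Lemma \ref{cont}(i) preserves $\Omega$ and commutes with rotations. So on that interval $F$ obeys (\ref{band0}), up to a constant factor. By the two constants theorem \cite{R},
\[
\|F(e^{-i\theta}-1)\|\le Ce^{(C-cA)\tau/f},
\]
with $c,C>0$ independent of $A$ and $\tau$. Since $\Phi_{e^{-i\theta}-1}=\Psi_\tau$, it is enough to take $A$ large. \qed

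\section{Counting the poles of two electron ions, proof of Theorem \ref{poles}}\label{count}

Now $N=2$ and $\theta=\pi/4$. Choose $d$ so that $\ell\ge4d$ in a neighborhood of $I$. Let $\sigma_m(g)$ be the spectrum of $H_f(\theta)$ on the subspace where the total orbital angular momentum about $\mathbf e$ equals $m$. For complex $|g|\le g_0$ this spectrum is discrete near $I$; see Appendix \ref{appA}. Given $E\in I$ and a small $\Gamma>0$, put $k=(E+1/4)^{1/2}$ and let $\mu$ be the small solution of (\ref{depth}).

We need a region free of resonances, and a resonance close to its edge when $g=0$.

\begin{proposition}\label{free}
Let $0<\eta<1/4$. There is a $\Gamma_0>0$ such that, for $E\in I$ and $\Gamma\le\Gamma_0$, the following holds for small $f$. If $|g|\le g_0$ and $\mu\le mf\le2\mu$, then $\sigma_m(g)$ contains no point with
\[
|z-E|\le2\Gamma,\qquad\Im z\ge-(1-\eta)\Gamma .
\]
\end{proposition}

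\begin{proposition}\label{hyd}
Let $k$ range over a compact subset of $(0,\infty)$. There are $C,\mu_0>0$ such that, if $\mu=mf$ stays in a compact subset of $(0,\mu_0]$ and $f$ is small, the dilated Stark Hamiltonian of hydrogen has an eigenvalue $\lambda$ of angular momentum $m$ with
\[
\Big|\lambda-k^2+\frac{i\mu}{2k}\log\frac1\mu\Big|\le C\mu .
\]
\end{proposition}

The first of these is proved in Section \ref{freeproof} and the second in Appendix \ref{appB}.

\begin{proof}[Proof of Theorem \ref{poles}]
Choose $\delta_1\in(0,\log2)$, and then $\eta$, so small that $\delta_1/6\eta\ge3M+1$ and
\begin{equation}\label{lens}
|z-E|\le e^{\delta_1}\Gamma,\ \ \Im z\le-(1-\eta)\Gamma\quad\Longrightarrow\quad|z-(E-i\Gamma)|\le\delta\Gamma/2 .
\end{equation}
Fix $w=E-i\Gamma$ with $\Gamma\le\Gamma_0$, and an integer $m$ with $\mu\le mf\le(1+\eta)\mu$. Define
\[
\varphi(g)=\log\frac{(1-\eta)\Gamma}{\min\{\operatorname{dist}(E,\sigma_m(g)),\,2\Gamma\}},\qquad|g|\le g_0 .
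\]
By Proposition \ref{free}, $\varphi\le0$. Locally in $g$, the relevant eigenvalues are those of a holomorphic matrix $A(g)$. The logarithm of the spectral radius of $(A(g)-E)^{-1}$ is subharmonic by Vesentini's theorem \cite{R}. So $\varphi$ is continuous and subharmonic.

At $g=0$ the electrons are independent. Put one of them in the state of Proposition \ref{hyd}. Put the other in the Stark resonance which arises from the ground state, whose energy tends to $-1/4$ \cite{He}. If $\Gamma_0$ and $f$ are small, this gives a point of $\sigma_m(0)$ within $(1+4\eta)\Gamma$ of $E$. Hence $\varphi(0)\ge-6\eta$.

Let $F=\{g\in[0,g_1]:\varphi(g)\le-\delta_1\}$, and suppose its measure $|F|$ is positive. The potential
\[
U(g)=\frac1{|F|}\int_F\log\Big|\frac{g_0^2-sg}{g_0(g-s)}\Big|\,ds
\]
is continuous, is harmonic off $F$, and vanishes for $|g|=g_0$. It satisfies $U\le\log(4e/|F|)$ and $U(0)\ge\log(g_0/g_1)$. By the maximum principle, $\varphi\le-\delta_1U/\log(4e/|F|)$. Evaluating at $0$ we find
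\[
|F|\le4e\,(g_1/g_0)^{\delta_1/6\eta}=O(g_1^{3M+1}).
\]
For $g\in[0,g_1]\setminus F$, Proposition \ref{free} and (\ref{lens}) give a point of $\sigma_m(g)$ within $\delta\Gamma/2$ of $w$.

There are at least $\eta\mu/f-1$ choices of $m$. By Markov's inequality, the set of $g$ which are exceptional for more than half of them also has measure $O(g_1^{3M+1})$. Finally let $w$ run through $O(g_1^{-2M})$ points which are $(\delta g_1^M/4)$-dense in the rectangle of the theorem. Let $F_f$ be the union of the resulting exceptional sets. Its measure is at most $g_1^M$ when $g_1$ is small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{auger}]
The branch has a Puiseux expansion, so $|\Im z(g)|$ is bounded below by a power of $g$. For large $M$ and small $g_1$, Theorem \ref{poles} therefore applies to $w=z(g)$ for all $g\in[g_1/2,g_1]$. If the conclusion fails for such a $g$, then $g\in F_{1/n}$ for all large $n$. By Fatou's lemma these $g$ lie in a set of measure at most $g_1^M$. Now sum over dyadic $g_1$ and change variables to $Z=1/g$.
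\end{proof}

\subsection{Proof of Proposition \ref{free}}\label{freeproof}

Let $X^\perp=X-t\mathbf e$ and $\rho=|X^\perp|$, and fix $0<\eta_1<\min(\epsilon,\eta/2)$. We use the straight contour
\[
\Phi(X)=(\gamma(t)-ih(\rho))\,\mathbf e+e^{i\pi/4}X^\perp,\qquad\gamma=e^{i\pi/4}(t-b)+b .
\]
Here $b$ is a profile with $t-b(t)\le\mu$ for $t\le t_*+2$. The smooth function $h$ vanishes near $0$, is constant for $\rho\ge2$, and satisfies
\[
0\le h'\le\min\Big\{\eta_1,\ \frac{(1-\eta_1)\mu}{k\rho}\Big\},\qquad
h(\rho)\ge\frac{(1-\eta_1)\mu}k\log\frac\rho{C\mu}\quad(\rho\le1),
\]
with $C$ depending only on $\eta_1$ and $I$. Then $\omega_\Phi=0$. If $\Gamma_0$ is small, then $\mu\le\Gamma$ and
\begin{equation}\label{barrier}
\inf_{\rho>0}\Big(\frac{\eta_1\mu^2}{\rho^2}+h(\rho)\Big)>\mu+(1-\eta)\Gamma .
\end{equation}
Indeed, for $\rho^2\le\mu/\log^2\mu$ the first term is at least $\eta_1\mu\log^2\mu$. For larger $\rho$ we have $h\ge(1-\eta_1-o(1))\Gamma$ as $\mu\to0$.

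Let $q$ be the principal symbol of $B$, and let $L=\mathbf e\cdot(X\times\xi)$. We claim that $q\ne\lambda$ whenever
\begin{equation}\label{claim}
t\le t_*+2,\qquad L\ge\mu,\qquad\Re\lambda\le k^2+2\Gamma,\qquad\Im\lambda\ge-(1-\eta)\Gamma .
\end{equation}
Write $\xi^\parallel/\gamma'=a-i\alpha$ with $a,\alpha$ real. Since $0\le\arg\gamma'\le\pi/4$, we have $a\alpha\ge\alpha^2$. If $\xi_\rho$ is the radial momentum and $\sigma=\xi_\rho+h'\alpha$, then
\[
q=(a-i\alpha)^2-i(\sigma+ih'a)^2-iL^2/\rho^2+\gamma-ih .
\]
For $t\le t_*+2$ we have $\Im\gamma\le\mu-(\Re\gamma)_-$, where $y_-=\max(-y,0)$. So the imaginary and real parts of $q=\lambda$ give
\begin{align}
2\alpha^2+\sigma^2+(\Re\gamma)_-+\mu^2/\rho^2+h&\le h'^2a^2+\mu+(1-\eta)\Gamma,\label{imq}\\
a^2&\le k^2+2\Gamma+\alpha^2+\sigma^2+h'^2a^2+(\Re\gamma)_- .\nonumber
\end{align}
Together they imply $a^2\le k^2+4\Gamma+2\eta_1^2a^2$. Hence $(1-\eta_1)a^2\le k^2$ if $\Gamma_0$ is small. But then $h'^2a^2\le(1-\eta_1)\mu^2/\rho^2$, and (\ref{imq}) contradicts (\ref{barrier}). This proves the claim.

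Suppose now that the proposition fails along a sequence $f\to0$. We may assume that $z$ and $mf$ converge. Let $u$ be the normalized function $\psi_\Phi$. It has angular momentum $m$, by Lemma \ref{cont}(i) and analyticity, because $\Phi$ commutes with rotations about $\mathbf e$. Apply Lemma \ref{red}(b) with axially symmetric $\chi$. Each $\lambda=z-E_n$ satisfies the last two conditions in (\ref{claim}).

If $\chi$ is supported in $\{t\ge t_*\}$, then $u_n\to0$ by (\ref{far}), which also holds for the present contour. If $\chi$ is supported in $\{t\le-1\}$ or in $\{t\le t_*+2,\ \rho\ge2\}$, then $\Im(q-\lambda)\le-c<0$ there for all $\xi$. Taking the imaginary part of $\langle u_n,(B_1-\lambda)u_n\rangle$ again gives $u_n\to0$.

Finally let $\chi$ have compact support. The angular momentum of electron $2$ is bounded on the range of $P_n$. So any semiclassical measure of $u_n$ is supported in $\{q=\lim\lambda,\ L=\lim mf\}$. By the claim, and by (\ref{far}), it vanishes. The bound of Lemma \ref{cont}(iii) then shows that $u_n\to0$.

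We conclude that $\|1_{\{|X_1|,|X_2|\le r\}}u\|\to1$ for every $r>0$. But the angular momentum operator gives
\[
mf\,\|1_{\{|X_1|,|X_2|\le r\}}u\|\le2r\|\nabla u\|\le Cr .
\]
Since $mf\ge\mu$, this is impossible for small $r$. \qed

\appendix

\section{The deformed operators}\label{appA}

\subsection{Proof of Lemma \ref{cont}}

Consider the contours in $\Phi_0+\mathcal V$, where $\mathcal V$ is the complex span of finitely many real vector fields. We work on a compact convex neighborhood of $\Phi_0$ among them. Call $\Phi$ real if $e^{-i\theta}\Phi$ is real; the latter map is then a diffeomorphism. An identity between holomorphic functions of $\Phi$ holds everywhere if it holds for real $\Phi$. In particular, the definition below is consistent as $\mathcal V$ and the neighborhood are enlarged.

Up to terms bounded from $W^{1,2}$ to $L^2$, we have $e^{-i\theta}H_\Phi=L_1-iL_2$. Here $L_1-fT$ and $L_2$ are symmetric second order operators with smooth bounded coefficients, and $L_2$ is elliptic by (\ref{sector}). The commutator $[L_1,L_2]$ is of third order with bounded coefficients. Expanding $\|(L_1-iL_2)v\|^2$ therefore gives
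\[
\|v\|_{W^{2,2}}+\|fTv\|\le C(\|H_\Phi v\|+\|v\|),
\]
uniformly for $f\le1$. This will prove (iii). Moreover $\ell$ is bounded above on the numerical range of $H_\Phi$. Fix $\zeta$ with $\ell(\zeta)$ large. For $\Phi=\Phi_0$ and zero potential, the operator has domain $\mathcal D$ and empty spectrum \cite{He}. By the method of continuity, $R_\Phi=(H_\Phi-\zeta)^{-1}:L^2\to\mathcal D$ exists, and it is holomorphic in $\Phi$.

Write $\Phi_f(x)=f^{-1}\Phi(fx)$. For $s>0$ let $S_\Phi$ act in each electron variable with the kernel
\[
(4\pi se^{i\theta})^{-3/2}\exp\Big(-\frac{(\Phi_f(x)-\Phi_f(y))^2}{4se^{i\theta}}\Big)\det D\Phi(fy).
\]
By (\ref{sector}) this is bounded by $Cs^{-3/2}e^{-c|x-y|^2/s}$. Its integral over $y$ equals $1$ for real $\Phi$, hence for all $\Phi$. Consequently $\|(1-S_\Phi)v\|\le C\sqrt s\,\|\nabla v\|$.

The function $S_{\Phi_0}\psi$ is entire. Let $v_\Phi$ be its value at the points $e^{-i\theta}\Phi_f(x_j)$. These differ from $x_j$ by a bounded amount, so $v_\Phi$ is holomorphic with values in $L^2$. For small $s$ we may define
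\[
\psi_\Phi=\big[1-(z-\zeta)(1-S_\Phi)R_\Phi\big]^{-1}v_\Phi .
\]
For real $\Phi$ everything is obtained from the case $\Phi=\Phi_0$ by a change of variables. This gives (i). It also gives (ii) and the identity $\psi_\Phi=(z-\zeta)R_\Phi\psi_\Phi$ for real $\Phi$, and hence for all $\Phi$. \qed

\subsection{Discreteness of the spectrum for complex $g$}

Let $N=2$, $|g|\le g_0$ and $\ell(z)>3d$, and keep $f$ fixed. Suppose $u_n\in\mathcal D$ are unit vectors which tend weakly to $0$, with $(H_f(\theta)-z)u_n\to0$. Then $u_n\to0$ locally in $W^{1,2}$. Put $\chi_j=\chi_0(x_j/R)$. After decreasing $g_0$ if necessary, (\ref{diss}), which has no error term on $\Phi_0$, and Hardy's inequality give
\[
\limsup\|(1-\chi_1)(1-\chi_2)u_n\|\le C/R .
\]

On $\chi_2u_n$ the Coulomb terms involving $x_1$ tend to zero. What remains of $H_f(\theta)$ is the sum of the hydrogen Stark operator in $x_2$ and the free Stark operator $B_1$. This sum has empty spectrum, because $\|\exp(-ise^{-i\theta}B)\|\le e^{-cs^3}$ for $s\ge0$ \cite{He}, while the other semigroup grows at most exponentially. So $\limsup\|\chi_2u_n\|\le C/R$, and likewise for $\chi_1$. For large $R$ this contradicts $\|u_n\|=1$.

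Thus $H_f(\theta)-z$ is semi-Fredholm in the half plane $\ell(z)>3d$. It is invertible for large $\ell(z)$, so the analytic Fredholm theorem applies.

\section{Resonances of hydrogen, proof of Proposition \ref{hyd}}\label{appB}

Let $\Gamma$ be given by (\ref{depth}), put $\lambda_*=k^2-i\Gamma$, and let $|\lambda-\lambda_*|\le\Gamma$. Below, $m\to\infty$ with $\mu=mf$ in a compact subset of $(0,\mu_0]$. The constants in $O(m)$ and $O(\mu)$ are independent of $\mu$.

We separate variables in parabolic coordinates, as in \cite{GG}. Both separated equations are instances of
\begin{equation}\label{ode}
-(uU')'+\Big(\frac{m^2}{4u}-\frac{\lambda u}4+\frac{fu^2}8\Big)U=\beta U,\qquad|\arg u|<\pi .
\end{equation}
Let $R_\beta$ be the solution which is $u^{m/2}$ times an entire function. Let $Y_0$ and $Y_\pm$ be solutions which decay in the sectors $|\arg u|<\pi/3$ and $|\arg u\mp2\pi/3|<\pi/3$. Suppose $R_\beta$ decays in the sector of $Y_-$, and $R_{\beta+1/2}$ in the sector of $Y_0$. With $\phi$ the angle about $\mathbf e$, the function
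\[
R_{\beta+1/2}\big(e^{i\pi/4}(|x|+\mathbf e\cdot x)\big)\,R_\beta\big(e^{-3i\pi/4}(|x|-\mathbf e\cdot x)\big)\,e^{im\phi}
\]
is then an eigenfunction with eigenvalue $\lambda$. We solve the first condition for $\beta$ and the second for $\lambda$.

\subsection{The first condition}

With $u=ms$ and $\beta=mb$, equation (\ref{ode}) reads
\[
(s\partial_s)^2U=m^2qU,\qquad q=\tfrac14-bs-\tfrac14\lambda s^2+\tfrac18\mu s^3 .
\]
By the implicit function theorem, $q$ has a double zero $s_*=-i/\sqrt\lambda+O(\mu)$ for a value $b_*=i\sqrt\lambda/2+O(\mu)$ of $b$. Both are holomorphic in $\lambda$. Put $s=s_*e^y$ and $b=b_*+\nu/(ms_*)$, with $\nu$ bounded. Then
\begin{equation}\label{cubic}
q=\tfrac14(e^y-1)^2(1+\varepsilon e^y)-\nu e^y/m,\qquad\varepsilon=\mu s_*^3/2,
\end{equation}
and $\arg\varepsilon$ is close to $\pi/2$. In the variable $\xi=\sqrt m\,y$ the equation is $U_{\xi\xi}=mqU$. It converges to Weber's equation
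\[
U_{\xi\xi}=\big(\tfrac14(1+\varepsilon)\xi^2-\nu\big)U .
\]

There is a fixed $\xi_0$ such that $\Re(e^{-i\pi/4}mq)\ge1$ for real $|\xi|\ge\xi_0$. A solution which decays at $+\infty$ therefore satisfies
\begin{equation}\label{energy}
-\Re\big(e^{-i\pi/4}U_\xi\overline U\big)(\xi_0)\ge\tfrac12\int_{\xi_0}^\infty(|U_\xi|^2+|U|^2)\,d\xi ,
\end{equation}
and similarly at $-\infty$. These solutions are $Y_-$ and $R_\beta$. If we normalize their Cauchy data, (\ref{energy}) shows that every limit is the corresponding square integrable Weber solution, and that it does not vanish at $\pm\xi_0$. So we may normalize $Y_-$ and $R_\beta$ to equal $1$ at $\xi_0$ and $-\xi_0$. Their Wronskian is then holomorphic in $(\nu,\lambda)$ and converges to that of the Weber solutions. The zeros of the latter are simple and lie at $\nu=(n+\frac12)\sqrt{1+\varepsilon}$, $n\ge0$.

By Hurwitz's theorem there is a holomorphic $\nu_0(\lambda)$, close to $\frac12\sqrt{1+\varepsilon}$, which solves the first condition. Call the corresponding separation constant $\beta(\lambda)$.

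\subsection{The second condition}

From now on the separation constant is $\beta(\lambda)+\frac12$, so that $\nu=\nu_0+s_*/2$. Write $R$ for the regular solution and $\mathcal W$ for the Wronskian. Let $|U|_*$ be the size of the Cauchy data of $U$ at $s=1$. By Gronwall's inequality, moving the base point within a fixed compact part of the cut $s$ plane changes this size by a factor $e^{O(m)}$. We claim that
\begin{equation}\label{wr}
|\mathcal W(R,Y_\pm)|=|R|_*|Y_\pm|_*\,e^{O(m)} .
\end{equation}
For $Y_-$ this follows from the convergence just proved. Indeed $\Im\nu$ is close to $-1/2k$, so $\nu$ stays away from the zeros of the limiting Wronskian. For $Y_+$ use the ray $s=-s_*e^y$. On it $q$ is given by (\ref{cubic}) with $e^y$ replaced by $-e^y$, so $\Re(e^{i\pi/4}q)\ge c>0$ for all real $y$. As in (\ref{energy}) we get, at $y=0$,
\[
\Re(e^{i\pi/4}R_y\overline R)\ge e^{-Cm}|R|_*^2,\qquad
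\Re(e^{i\pi/4}(Y_+)_y\overline{Y_+})\le-e^{-Cm}|Y_+|_*^2 .
\]
These inequalities bound from below the values of the two solutions and the difference of their logarithmic derivatives. This proves (\ref{wr}).

To compare $Y_+$ and $Y_-$, put $w=fu$. The function $v=\sqrt u\,U$ solves $f^2v''=Qv$, where
\[
Q=\frac{w-2\lambda}8-\frac{\mu b}w+\frac{\mu^2-f^2}{4w^2}.
\]
Fix $C_0$ so large that the last two terms are small for $|w|\ge C_0\mu$. Cut the plane along $(-\infty,2k^2]$, and remove the disk $|w|<C_0\mu$ and a small fixed disk about $2k^2$. In what remains put $w_1=2k^2+1$ and $\Xi(w)=\int_{w_1}^w\sqrt Q$, with $\Re\sqrt{Q(w_1)}>0$.

Going outward, $\Re\Xi$ increases along $[w_1,\infty)$. It decreases along the rays $w_1+e^{\pm2\pi i/3}[0,\infty)$ and $\pm i[C_0\mu,\infty)$. On all these paths $Q^{-1/4}(Q^{-1/4})''$ is integrable. So the Liouville--Green theorem \cite[Chapter 6, Theorem 11.1]{O} applies. After normalization, $\sqrt u\,Y_0$ equals $Q^{-1/4}e^{-\Xi/f}(1+o(1))$ on the first path. Each $\sqrt u\,Y_\pm$ equals $Q^{-1/4}e^{\Xi/f}(1+o(1))$ on both rays which end in its sector. The corresponding formulas hold for derivatives. In particular $\mathcal W(Y_0,Y_+)/\mathcal W(Y_0,Y_-)\to1$.

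Consider the cross ratio
\[
F(\lambda)=\frac{\mathcal W(R,Y_-)\,\mathcal W(Y_0,Y_+)}{\mathcal W(R,Y_+)\,\mathcal W(Y_0,Y_-)} .
\]
It is holomorphic and does not vanish. It equals $1$ exactly when $\mathcal W(R,Y_0)\mathcal W(Y_+,Y_-)=0$. On the line $\Re w=k^2$ we have $\Re Q<0$, so an integration by parts shows that no solution decays at both ends of this line. Thus $\mathcal W(Y_+,Y_-)\ne0$, and the second condition is $F(\lambda)=1$.

Let $Q_0=(w-2\lambda)/8$. Along paths from $w_1$ to $\pm iC_0\mu$ which end along the imaginary axis,
\[
\sqrt Q=\sqrt{Q_0}-\frac{\mu b}{2w\sqrt{Q_0}}+O(\mu^2/|w|^2).
\]
Near the endpoints $\sqrt{Q_0}=\pm i\sqrt\lambda/2+O(|w|)$, and $b=i\sqrt\lambda/2+O(\mu)$ for large $m$. Integrating, we find
\[
\Xi(-iC_0\mu)-\Xi(iC_0\mu)=\tfrac{4i}3\lambda^{3/2}+\mu\log\mu+O(\mu).
\]
By (\ref{wr}) and (\ref{depth}) it follows that
\[
f\log|F(\lambda)|=\Re\big[2ik(\lambda-\lambda_*)\big]+O(\mu),\qquad|\lambda-\lambda_*|\le\Gamma .
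\]
Choose the branch of $\log F$ with $|\Im\log F(\lambda_*)|\le\pi$. The Borel--Carath\'eodory inequality gives
\[
f\log F(\lambda)=2ik(\lambda-\lambda_*)+O(\mu),\qquad|\lambda-\lambda_*|\le\Gamma/2 .
\]
Since $\mu/\Gamma$ is small, Rouch\'e's theorem provides a zero of $\log F$ within $O(\mu)$ of $\lambda_*$. \qed

\end{document}
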